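\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=2.9cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}{Lemma}
\newtheorem{pp}{Proposition}
\theoremstyle{definition}
\newtheorem{df}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\sq}{\square_c}
\newcommand{\ep}{\epsilon}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\im}{Im}

\title[Recovery of an acoustic nonlinearity]{A short proof that boundary measurements determine an acoustic nonlinearity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Uhlmann and Zhang proved that the Dirichlet-to-Neumann map of a quasilinear wave equation from ultrasound imaging determines every coefficient of its nonlinearity. We give a short proof of their theorem, in which one Gaussian integral handles all orders of linearization and the coefficients are then separated by linear algebra. The proof needs neither convexity of the boundary nor nonvanishing of the nonlinearity.
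\end{abstract}

\maketitle

\section{Introduction}

Tissue responds nonlinearly to ultrasound of high intensity, and the coefficients that describe this response can be used to form images. Let $\Omega\subset\R^3$ be a bounded domain with smooth boundary. Put $M=[0,T]\times\overline\Omega$ and $\Sigma=[0,T]\times\partial\Omega$, and write $x=(t,x')$. Given a positive sound speed $c\in C^\infty(M)$, let $\sq=\partial_t^2-c^2\Delta$. The pressure $p$ produced by a boundary source $f$ solves
\begin{equation}\label{eq_problem}
\begin{aligned}
\sq p-F(x,p,\partial_tp,\partial_t^2p)&=0 &&\text{in }M,\\
p&=f &&\text{on }\Sigma,\\
p=\partial_tp&=0 &&\text{on }\{t=0\}.
\end{aligned}
\end{equation}
The data are given by the Dirichlet-to-Neumann (DN) map $\Lambda_Ff=\partial_\nu p|_\Sigma$, where $\nu$ is the outer normal and $f$ is small and compatible with the initial conditions.

The choice $F=\beta(x')\partial_t^2(p^2)$ gives the Westervelt equation, for which $\beta$ is recovered from ray transforms in \cite{AUZ,ES}. More general nonlinearities were proposed in \cite{KR}. Uhlmann and Zhang \cite{UZ} solved the inverse problem for
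\[
F(x,p,\partial_tp,\partial_t^2p)=\sum_{m\ge2}\beta_m(x)\,\partial_t^2(p^m).
\]
In terms of $G(x,z)=\sum_{m\ge2}\beta_m(x)z^m$, this reads
\begin{equation}\label{eq_F}
F=G_z(x,p)\,\partial_t^2p+G_{zz}(x,p)\,(\partial_tp)^2.
\end{equation}
We take \eqref{eq_F} as the definition of $F$. We assume only that $G$ is real and smooth near $M\times\{0\}$, with Taylor series $\sum_{m\geq2}\beta_m(x)z^m$ at $z=0$.

\subsection{Main results}
Let $F^{(1)},F^{(2)}$ be two nonlinear terms of the form \eqref{eq_F}, with coefficients $\beta_m^{(1)},\beta_m^{(2)}$. The hypothesis on the data is that
\begin{equation}\label{eq_data}
\Lambda_{F^{(1)}}=\Lambda_{F^{(2)}}\quad\text{in a neighborhood of zero in }C^6(\Sigma).
\end{equation}
It will be used only for smooth sources that vanish near $t=0$. We begin with the time-independent case, where travel times are distances in the metric $g_0=c^{-2}|dx'|^2$.

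\begin{thm}\label{thm_static}
Suppose that $c$ and the $\beta_m^{(k)}$ do not depend on $t$, and that $T>2\dist_{g_0}(x',\partial\Omega)$ for all $x'\in\Omega$. If \eqref{eq_data} holds, then $\beta_m^{(1)}=\beta_m^{(2)}$ in $\Omega$ for all $m\ge2$.
\end{thm}

The condition on $T$ holds when all geodesics of $(\Omega,g_0)$ are shorter than $T$, so this contains \cite[Theorem 1.1]{UZ}. An unknown speed $c(x')$ can be found beforehand from the linearized DN map by the boundary control method \cite{Bel}, which is how \cite[Theorem 1.2]{UZ} follows.

In the general case the relevant metric is the Lorentzian metric $g=-dt^2+c^{-2}|dx'|^2$. Write $x\ll y$ if a future pointing timelike curve in $M$ leads from $x$ to $y$, and set
\[
\W=\{q\in(0,T)\times\Omega:\ y^-\ll q\ll y^+\text{ for some }y^\pm\in(0,T)\times\partial\Omega\}.
\]

\begin{thm}\label{thm_main}
Let $c$ and the $\beta^{(k)}_m$ depend on both $t$ and $x'$. If \eqref{eq_data} holds, then $\beta_m^{(1)}=\beta_m^{(2)}$ in $\W$ for all $m\ge2$.
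\end{thm}

This is the main theorem of Uhlmann and Zhang \cite[Theorem 1.3]{UZ}. Their additional hypotheses are not needed: the boundary need not be null-convex, $G$ need not be analytic in $z$, and all the $\beta_m$ may vanish at a point.

The proof in \cite{UZ} follows the method of Kurylev, Lassas and Uhlmann \cite{KLU}, see also \cite{LUW}. It uses paired Lagrangian distributions, propagation along broken bicharacteristics and Piriou distributions. It separates $\beta_2^3$, $\beta_2\beta_3$ and $\beta_4$ by a computer-assisted expansion of the four-wave symbol. Zhang \cite{Zh} extends this analysis to damped equations by combining the third and fourth order linearizations, assuming that a fixed combination of $\beta_2^2$ and $\beta_3$ vanishes on no open set.

For semilinear equations, Gaussian beams give a more elementary approach \cite{FO,HUZ}, in which the quadratic term is the main obstacle. The Gaussian beam proof in \cite{HUZ} takes this term as known, and the recent work \cite{CLZ} recovers it with distorted plane waves. Both papers exclude cut points. The work closest to ours is that of Lassas, Liimatainen, Pohjola and Tyni \cite{LLPT}, which builds on \cite{FLL}. They solve wave equations whose sources are products of beams by a WKB ansatz, and they recover a purely quadratic semilinear term from the third and fourth order linearizations.

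We use their ansatz in Section~\ref{sec_inter}. We also borrow the pairing with a backward beam from \cite{FO,HUZ}, the use of geodesics without cut points to discard unwanted interactions from \cite{KLU,LLPT}, and the use of three nearby incoming directions from \cite{CLOP}. The further simplification has three parts.
\begin{enumerate}
\item One induction shows that, for every $N\ge3$, the data determine an explicit polynomial $\cC_N$ in $\beta_2(q),\dots,\beta_N(q)$. No order needs separate analysis, and no reflected wave is constructed.
\item For three waves, $\cC_3=6\beta_3+4\rho^{-2}\beta_2^2$ exactly, where $\rho$ is the radius of the circle through their directions.
\item If one of the three waves is split into two nearly parallel waves, then $\cC_4$ has a pole with coefficient $2\beta_2\cC_3$. Two values of $\rho$ therefore give $\beta_2^3$.
\end{enumerate}
The recursion that defines $\cC_N$ and its factorization in (3) are modeled on the Berends--Giele recursion \cite{BG} and the collinear limits \cite{Dix} of tree amplitudes in quantum field theory.

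No result on nonlinear equations or inverse problems is quoted in the proof of Theorem~\ref{thm_main}. We rely on the standard theory of the linear Dirichlet problem, three facts of Lorentzian geometry and the existence of linear Gaussian beams, each stated where it is needed.

Section~\ref{sec_well} treats the forward problem. Section~\ref{sec_prelim} sets up the geodesics, the beams and the linearization, and reduces Theorem~\ref{thm_static} to Theorem~\ref{thm_main}. Section~\ref{sec_inter} shows that the data determine $\cC_N$. We recover $\beta_2$ in Section~\ref{sec_lower} and the other coefficients in Section~\ref{sec_higher}.

\section{Local well-posedness}\label{sec_well}

This section is a standard application of the energy method, compare \cite{DH}. We include it to keep the paper independent of \cite{UZ}.

Let $\cF$ be the space of smooth complex functions on $\Sigma$ that vanish near $t=0$. We use the following linear result \cite[Theorem 24.1.1]{Hor}. Let $a\in C^\infty(M)$ be positive, let $f\in\cF$, and let $h\in C^\infty(M)$ vanish near $t=0$. Then the problem
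\begin{equation}\label{eq_linear}
a\,\partial_t^2u-\Delta u=h,\qquad u|_\Sigma=f,
\end{equation}
has a unique smooth solution vanishing near $t=0$. If $f=0$, then $\|u\|_{H^{s+1}(M)}\le C_s\|h\|_{H^s(M)}$ for all integers $s\ge0$.

Write $\cN(p)=\sq p-F(x,p,\partial_tp,\partial_t^2p)$.

\begin{pp}\label{pp_well}
\textup{(a)} If $f\in\cF$ is real and $\|f\|_{C^6}$ is small, then \eqref{eq_problem} has a solution with $\|p\|_{C^2(M)}\le C\|f\|_{C^6}$.

\textup{(b)} If $p,\tilde p$ are real and small in $C^2(M)$, have zero initial data and agree on $\Sigma$, then $\|p-\tilde p\|_{H^1(M)}\le C\|\cN(p)-\cN(\tilde p)\|_{L^2(M)}$. In particular, small solutions are unique.
\end{pp}

\begin{proof}
Let $|u|_s=\sum_{k\le s}\|\partial_t^ku(t)\|_{H^{s-k}(\Omega)}$ and $\|u\|_s=\sup_t|u|_s$. Suppose $u\in C^2(M)$ satisfies \eqref{eq_linear} with $f=0$ and zero initial data. Multiplication by $\partial_tu$ gives the energy inequality
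\begin{equation}\label{eq_energy}
|u|_1\le C\int_0^t|h|_0,
\end{equation}
which requires only bounds on $1/a$ and $\|a\|_{C^1}$. Suppressing the variable $x$, we have
\[
c^{-2}\cN(p)=A(p)\,\partial_t^2p-\Delta p-B(p)(\partial_tp)^2,\qquad A=c^{-2}(1-G_z),\quad B=c^{-2}G_{zz}.
\]
So $u=p-\tilde p$ satisfies \eqref{eq_linear} with $a=A(p)$ and $|h|\le C(|\cN(p)-\cN(\tilde p)|+|u|+|\partial_tu|)$ pointwise. Now \eqref{eq_energy} and Gronwall's lemma give (b).

For (a), we first show that the smooth solution of \eqref{eq_linear} satisfies
\begin{equation}\label{eq_high}
\|u\|_5\le C(\|h\|_4+\|f\|_{C^6}),
\end{equation}
uniformly while $1/a$ and $\|a\|_5$ stay bounded. After subtracting an extension of $f$, we may take $f=0$. Put $E=\int_0^t(|h|_4+|u|_5)$, so that $|h|_3+|u|_4\le E$. Since $H^2(\Omega)\subset L^\infty(\Omega)$, we have $|[\partial_t^4,a]\partial_t^2u|_0\le C|u|_5$. Hence \eqref{eq_energy} gives $|\partial_t^4u|_1\le CE$. Elliptic regularity gives, successively for $k=3,2,1,0$,
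\[
\|\partial_t^ku\|_{H^{5-k}}\le C\|\partial_t^k(a\partial_t^2u-h)\|_{H^{3-k}}\le C(\|\partial_t^{k+2}u\|_{H^{3-k}}+E)\le CE.
\]
Thus $|u|_5\le CE$, and Gronwall's lemma proves \eqref{eq_high}.

Let $w_0=0$, and let $w_{n+1}$ solve \eqref{eq_linear} with $a=A(w_n)$ and $h=B(w_n)(\partial_tw_n)^2$. As long as $\|w_n\|_5$ is small, \eqref{eq_high} and Sobolev embedding give $\|w_{n+1}\|_5\le C(\|w_n\|_5^2+\|f\|_{C^6})$. For small $f$ it follows that $\|w_n\|_5\le2C\|f\|_{C^6}$ for all $n$. Subtracting consecutive equations and using \eqref{eq_energy}, we get
\[
\|w_{n+1}-w_n\|_1\le C'\|f\|_{C^6}\|w_n-w_{n-1}\|_1 .
\]
So $w_n$ converges in $\|\cdot\|_1$. Being bounded in $C^3(M)$, it converges in $C^2(M)$, and the limit is the required solution.
\end{proof}

\section{Preliminaries}\label{sec_prelim}

\subsection{Lorentzian geometry}
We first note that Theorem~\ref{thm_main} implies Theorem~\ref{thm_static}. In the setting of the latter, each $x'\in\Omega$ is joined to $\partial\Omega$ by a path of $g_0$-length less than $T/2$. Traveling in and out along this path at a speed slightly below $1$ shows that $(T/2,x')\in\W$.

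From now on we fix $q=(t_q,q')\in\W$. Extend $c$ to a smooth positive function on $\R^4$ that is constant outside a compact set. Then $(\R^4,g)$ is globally hyperbolic, and its null geodesics can be parametrized by $t\in\R$. Let $I^\pm$ and $J^\pm$ denote the chronological and causal futures and pasts in $\R^4$.

We write $\zeta=(\tau,\xi)$ for the covector $\tau\,dt+c(q)^{-1}\xi\cdot dx'$ at $q$, and put
\[
\ip{\zeta}{\tilde\zeta}=\tau\tilde\tau-\xi\cdot\tilde\xi .
\]
The lightlike covectors are $\tau(1,\omega)$ with $\tau\in\R\setminus\{0\}$ and $\omega\in S^2$. We call $\omega$ the \emph{direction} of such a covector, and denote the corresponding null geodesic through $q$ by $\gamma_\omega(t)$. We need the following facts.
\begin{itemize}
\item[(L1)] The set $I^\pm(x)$ is open with closure $J^\pm(x)$, and $J^\pm(K)$ is closed for compact $K$ \cite[Chapter 14]{ON}.
\item[(L2)] A future pointing causal curve from $x$ to a point outside $I^+(x)$ is an unbroken null geodesic, up to parametrization \cite[10.46]{ON}.
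\item[(L3)] The time $\kappa(\omega)=\inf\{t<t_q:\gamma_\omega(t)\notin I^-(q)\}$ of the past cut point is upper semicontinuous in $\omega$. This is the semicontinuity of the null cut function \cite[9.33]{BEE}.
\end{itemize}

\begin{lm}\label{lm_rays}
There are times $0<t_-<t_q<t_+<T$, a direction $\omega_0$ and a nonempty open set $U\subset S^2\setminus\{\pm\omega_0\}$ such that the segments
\[
\Gamma_0=\gamma_{\omega_0}([-1,t_+]),\qquad\Gamma_\omega=\gamma_\omega([t_-,T+1])\quad(\omega\in U)
\]
have their endpoints outside $M$, and the set $D=J^-(\gamma_{\omega_0}(t_+))\supset\Gamma_0$ satisfies
\begin{equation}\label{eq_once}
\Gamma_\omega\cap\Gamma_{\omega'}\cap D=\{q\}\quad\text{for all distinct }\omega,\omega'\in U.
\end{equation}
\end{lm}

\begin{proof}
The open set $I^+(q)$ meets $(0,T)\times\partial\Omega$, so it contains a point $(t,z)$ with $t<T$ and $z\notin\overline\Omega$. Let $t^*$ be the infimum of all $s$ with $(s,z)\in I^+(q)$. By (L1), $(t^*,z)\in J^+(q)\setminus I^+(q)$. By (L2), this point is $\gamma_{\omega_0}(t^*)$ for some $\omega_0$, and $t_q<t^*<T$. In the same way there are $\omega_*$ and $t_*\in(0,t_q)$ with $\gamma_{\omega_*}(t_*)\notin M\cup I^-(q)$.

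Choose $t_+\in(t_q,t^*)$ and $t_-\in(t_*,t_q)$ such that $\gamma_{\omega_0}(t_+)$ and $\gamma_{\omega_*}(t_-)$ are still outside $M$. Set
\[
U=\{\omega:\ \kappa(\omega)<t_-,\ \gamma_\omega(t_-)\notin M\}\setminus\{\pm\omega_0\}.
\]
By (L3), this is an open neighborhood of $\omega_*$ with at most two points removed.

Let $x=\gamma_\omega(t)=\gamma_{\omega'}(t)$ belong to the intersection in \eqref{eq_once}. If $t<t_q$, pick $s<t_-$ with $\gamma_\omega(s)\notin I^-(q)$. Follow $\gamma_\omega$ from time $s$ to $x$, and then $\gamma_{\omega'}$ to $q$. This curve is a single geodesic by (L2), so $\omega=\omega'$, a contradiction. If $t>t_q$, follow $\gamma_\omega$ from $q$ to $x$, then a causal curve to $\gamma_{\omega_0}(t_+)$, and then $\gamma_{\omega_0}$ up to time $t^*$. Now (L2) gives $\omega=\omega_0$, again a contradiction. Hence $x=q$.
\end{proof}

\subsection{Gaussian beams}
We work with functions in $C^\infty(M)$ that depend on a parameter $\lambda\ge1$. All of them will be \emph{tempered}, meaning that each $C^k$ norm grows at most polynomially in $\lambda$. A function is \emph{negligible} on a set if it and each of its derivatives are $O(\lambda^{-\infty})$ uniformly there. An \emph{amplitude} is a function with an asymptotic expansion $a\sim\sum_{k\ge0}\lambda^{-k}a^k$ in $C^\infty(M)$, where $a^0,a^1,\dots$ are independent of $\lambda$. By Borel's lemma, any sequence of such coefficients supported in a fixed compact set belongs to an amplitude supported in that set.

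Let $L$ be $\sq$ or its formal adjoint $\sq^*$. For a complex phase $\phi$ we have
\begin{equation}\label{eq_wkb}
L(e^{i\lambda\phi}a)=-\lambda^2e^{i\lambda\phi}\big(\ell_\phi a+\lambda^{-1}X_\phi a-\lambda^{-2}La\big),\qquad\ell_\phi=(\partial_t\phi)^2-c^2\nabla\phi\cdot\nabla\phi,
\end{equation}
where $X_\phi$ is a first order differential operator independent of $\lambda$.

\begin{lm}[Gaussian beams \cite{Ral}]\label{lm_beam}
Let $\zeta$ be a lightlike covector at $q$ with direction $\omega$. Let $\Gamma\ni q$ be a compact segment of $\gamma_\omega$ with endpoints outside $M$. There are $\phi\in C^\infty(M)$, $\delta>0$ and an amplitude $a$, supported as close to $\Gamma$ as we wish, such that $L(e^{i\lambda\phi}a)$ is negligible on $M$ and
\[
\phi(q)=0,\qquad d\phi(q)=\zeta,\qquad a^0(q)=1,\qquad\im\phi\ge\delta\dist(\cdot,\Gamma)^2\ \text{ on }M.
\]
\end{lm}

This is the classical construction, carried out to all orders; see also \cite{FO}. It determines the Taylor series of $\phi$ and of the $a^k$ along $\Gamma$ by ordinary differential equations, so that $\ell_\phi$, $X_\phi a^0$ and $X_\phi a^{k+1}-La^k$ vanish to infinite order on $\Gamma$ and the bound on $\im\phi$ holds near $\Gamma$. One sums these series by Borel's lemma and cuts off $a$ in a thin tube whose ends miss $M$. Away from $\supp a$, one interpolates between $\phi$ and the constant $i$. The error is negligible because $s^{2k}e^{-\lambda\delta s^2}=O(\lambda^{-k})$ uniformly in $s$.

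\subsection{The solution operator $Q$}
For $h\in C^\infty(M)$ vanishing near $t=0$, let $Qh$ be the solution of $\sq u=h$ that vanishes on $\Sigma$ and near $t=0$. By the estimates stated after \eqref{eq_linear}, $Q$ preserves both temperedness and negligibility on $M$. We also have finite speed of propagation,
\begin{equation}\label{eq_speed}
\supp Qh\subset J^+(\supp h).
\end{equation}
This is the usual energy estimate in a backward light cone, since no energy crosses $\Sigma$.

We write $u\approx\tilde u$ if $u-\tilde u$ is negligible on a neighborhood of the compact set $D\cap M$ in $M$. For tempered functions, this relation respects sums, products and differential operators.

\begin{lm}\label{lm_Q}
If $h\approx\tilde h$ and both vanish near $t=0$, then $Qh\approx Q\tilde h$.
\end{lm}

\begin{proof}
Using a cutoff, write $h-\tilde h=h'+h''$, where $h'$ is negligible on $M$ and $h''$ is supported in a fixed compact set $K$ disjoint from $D$. Then $Qh'$ is negligible on $M$. Since $J^-(D)=D$, the closed set $J^+(K)$ is disjoint from $D$. So $Qh''$ vanishes near $D\cap M$ by \eqref{eq_speed}.
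\end{proof}

\subsection{The asymptotic expansion}
Let $f_1,\dots,f_N\in\cF$ and $[N]=\{1,\dots,N\}$. Let $u_{\{j\}}$ be the solution of $\sq u=0$, $u|_\Sigma=f_j$, that vanishes near $t=0$. For $I\subset[N]$ with $|I|\ge2$, define recursively
\begin{equation}\label{eq_uI}
h_I=\sum_{m=2}^{|I|}\beta_m\sum_{I_1\sqcup\dots\sqcup I_m=I}\partial_t^2(u_{I_1}\cdots u_{I_m}),\qquad u_I=Qh_I .
\end{equation}
Here and below, the inner sum runs over \emph{ordered} partitions into nonempty sets. Formally, $u_I$ is the coefficient of $\prod_{j\in I}\ep_j$ in the solution of \eqref{eq_problem} with $f=\sum_j\ep_jf_j$. A superscript $(k)$ marks a quantity formed with $F^{(k)}$.

\begin{lm}\label{lm_lin}
If \eqref{eq_data} holds, then $\partial_\nu u^{(1)}_{[N]}=\partial_\nu u^{(2)}_{[N]}$ on $\Sigma$.
\end{lm}

\begin{proof}
The function $u_{[N]}$ is symmetric and complex multilinear in $f_1,\dots,f_N$. By polarization, we may assume that all $f_j$ equal one real function $f$. For each $n\ge1$, let $n!\,p_n$ be the function $u_{[n]}$ formed from $n$ copies of $f$. Counting partitions in \eqref{eq_uI} gives
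\[
\sq p_n=\sum_{m\ge2}\beta_m\sum_{n_1+\dots+n_m=n}\partial_t^2(p_{n_1}\cdots p_{n_m}).
\]
By Taylor's formula for $G$, the function $\tilde p=\sum_{n=1}^{2N}\ep^np_n$ therefore satisfies $\cN(\tilde p)=O(\ep^{2N+1})$ uniformly on $M$. It equals $\ep f$ on $\Sigma$.

Let $p$ solve \eqref{eq_problem} with source $\ep f$. By Proposition~\ref{pp_well}, $p-\tilde p$ is $O(\ep^{2N+1})$ in $H^1(M)$ and $O(\ep)$ in $H^2(M)$. The trace inequality $\|\partial_\nu u\|_{L^2(\Sigma)}^2\le C\|u\|_{H^1(M)}\|u\|_{H^2(M)}$ then gives
\[
\Lambda_F(\ep f)=\sum_{n=1}^N\ep^n\partial_\nu p_n+O(\ep^{N+1})\quad\text{in }L^2(\Sigma).
\]
It remains to compare the coefficients of $\ep^N$ for $F^{(1)}$ and $F^{(2)}$.
\end{proof}

\section{The nonlinear interaction of $N$ waves}\label{sec_inter}

For covectors $\zeta_1,\dots,\zeta_N$ at $q$ and $I\subset[N]$, write $\zeta_I=(\tau_I,\xi_I)=\sum_{j\in I}\zeta_j$.

\begin{df}
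Let $N\ge3$. A tuple $\vec\zeta=(\zeta_1,\dots,\zeta_N)$ of lightlike covectors with directions $\omega_1,\dots,\omega_N\in U$ is \emph{admissible} if
\[
\zeta_{[N]}=(1,\omega_0)\qquad\text{and}\qquad\ip{\zeta_I}{\zeta_I}\ne0\quad\text{for }2\le|I|\le N-1.
\]
\end{df}

For $|I|=2$, the last condition says that the directions $\omega_j$ are distinct. Given an admissible tuple, put $r_I=\tau_I^2/\ip{\zeta_I}{\zeta_I}$ for $2\le|I|\le N-1$. This is the symbol of $\sq^{-1}\partial_t^2$ at $\zeta_I$. Starting from $\sigma_{\{j\}}=1$, we imitate \eqref{eq_uI} with numbers:
\begin{equation}\label{eq_rec}
s_I=\sum_{m=2}^{|I|}\beta_m(q)\sum_{I_1\sqcup\dots\sqcup I_m=I}\sigma_{I_1}\cdots\sigma_{I_m},\qquad\sigma_I=r_Is_I\quad(I\ne[N]).
\end{equation}
Finally, set $\cC_N(\vec\zeta)=s_{[N]}$.

\begin{pp}\label{pp_inter}
If \eqref{eq_data} holds, then $\cC_N^{(1)}(\vec\zeta)=\cC_N^{(2)}(\vec\zeta)$ for every admissible $\vec\zeta$.
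\end{pp}

\begin{proof}
For $1\le j\le N$, let $v_j=e^{i\lambda\phi_j}a_j$ be a beam for $\sq$ along $\Gamma_{\omega_j}$ with covector $\zeta_j$, vanishing near $t=0$. Let $v_0=e^{i\lambda\phi_0}a_0$ be a beam for $\sq^*$ along $\Gamma_0$ with covector $-(1,\omega_0)$, vanishing near $t=T$. These exist by Lemmas~\ref{lm_rays} and~\ref{lm_beam}, and they do not depend on $F$.

Take $f_j=v_j|_\Sigma$. Then $u_{\{j\}}=v_j-Q\sq v_j\approx v_j$, and all the functions in \eqref{eq_uI} are tempered. The phases $\phi_I=\sum_{j\in I}\phi_j$ have nonnegative imaginary parts, and by \eqref{eq_once},
\begin{equation}\label{eq_pos}
\im\phi_I>0\quad\text{on }(D\cap M)\setminus\{q\},\qquad\text{if }|I|\ge2.
\end{equation}

\emph{Step 1.} We show by induction on $|I|$ that there are amplitudes $a_I,b_I$ with
\begin{align}
u_I&\approx e^{i\lambda\phi_I}a_I,&a_I^0(q)&=\sigma_I,&&\text{if }1\le|I|\le N-1,\label{eq_u}\\
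h_I&\approx-\lambda^2e^{i\lambda\phi_I}b_I,&b_I^0(q)&=\tau_I^2s_I,&&\text{if }2\le|I|\le N.\label{eq_h}
\end{align}
The case $|I|=1$ has just been done. Let $|I|\ge2$. Inserting \eqref{eq_u} for the proper subsets of $I$ into \eqref{eq_uI} gives \eqref{eq_h}, since $\partial_t\phi_I(q)=\tau_I$.

Suppose also that $I\ne[N]$. Then $\ell_{\phi_I}(q)=\ip{\zeta_I}{\zeta_I}\ne0$, so $\ell_{\phi_I}$ has no zero in some closed ball around $q$ in the interior of $M$. By \eqref{eq_pos}, multiplying $b_I$ by a cutoff equal to $1$ near $q$ does not affect \eqref{eq_h}. So we may assume that $b_I$ is supported in this ball. Let $a_I$ be an amplitude supported in the same ball, with coefficients
\[
a_I^k=\ell_{\phi_I}^{-1}\big(b_I^k-X_{\phi_I}a_I^{k-1}+\sq a_I^{k-2}\big),\qquad k\geq0,
\]
where coefficients with negative index are zero. Then $a_I^0(q)=r_Is_I=\sigma_I$, and \eqref{eq_wkb} gives $\sq(e^{i\lambda\phi_I}a_I)\approx h_I$. Since $a_I$ vanishes near $\partial M$, Lemma~\ref{lm_Q} yields
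\[
e^{i\lambda\phi_I}a_I=Q\sq(e^{i\lambda\phi_I}a_I)\approx Qh_I=u_I .
\]
This completes the induction.

\emph{Step 2.} By Lemma~\ref{lm_lin}, the function $u=u_{[N]}^{(1)}-u_{[N]}^{(2)}$ has zero Dirichlet and Neumann data on $\Sigma$. It vanishes near $t=0$, and $v_0$ vanishes near $t=T$. Integration by parts gives
\[
\int_M\big(h_{[N]}^{(1)}-h_{[N]}^{(2)}\big)v_0\,dx=\int_M(\sq u)\,v_0\,dx=\int_Mu\,\sq^*v_0\,dx=O(\lambda^{-\infty}).
\]
Because $\Gamma_0\subset D$, the beam $v_0$ is negligible outside any neighborhood of $D\cap M$. We may therefore substitute \eqref{eq_h} on the left. With $\Phi=\phi_0+\phi_{[N]}$, we obtain
\begin{equation}\label{eq_int}
\lambda^2\int_Me^{i\lambda\Phi}a_0\big(b_{[N]}^{(1)}-b_{[N]}^{(2)}\big)\,dx=O(\lambda^{-\infty}).
\end{equation}

We have $\Phi(q)=0$ and $d\Phi(q)=0$. Moreover, $\im\Phi(x)\ge\delta'|x-q|^2$ on $M$ for some $\delta'>0$. This holds near $q$ because $\Gamma_{\omega_1}$ and $\Gamma_{\omega_2}$ are not tangent, and elsewhere because $\Gamma_0\cap\Gamma_{\omega_1}\cap\Gamma_{\omega_2}=\{q\}$. Substitute $x=q+\lambda^{-1/2}y$, so that $\lambda^2dx=dy$, and recall that $\tau_{[N]}=1$. By dominated convergence, \eqref{eq_int} becomes in the limit
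\[
\big(\cC_N^{(1)}(\vec\zeta)-\cC_N^{(2)}(\vec\zeta)\big)\int_{\R^4}e^{\frac i2\Phi''(q)y\cdot y}\,dy=0 .
\]
Since $\im\Phi''(q)$ is positive definite, the integral equals $(2\pi)^2\det(-i\Phi''(q))^{-1/2}\ne0$.
\end{proof}

\section{The recovery of the quadratic term}\label{sec_lower}

The rest of the proof is algebra at the point $q$. We write $\beta_m$ for $\beta_m(q)$, $r_{12}$ for $r_{\{1,2\}}$, and so on. The recursion \eqref{eq_rec} gives
\[
\sigma_{ij}=2\beta_2r_{ij},\qquad\cC_3=6\beta_3+4\beta_2^2(r_{12}+r_{13}+r_{23}).
\]

\begin{lm}\label{lm_circle}
There is $\rho_0\in(0,1)$ such that, for each $\rho\in(\rho_0,1)$, some admissible triple satisfies
\[
r_{12}+r_{13}+r_{23}=\rho^{-2}.
\]
\end{lm}

\begin{proof}
Fix $\omega_1\in U$. As $\omega_1\ne\pm\omega_0$, the number $\rho_0=|\omega_1-\omega_0|/2$ lies in $(0,1)$. For $\rho\in(\rho_0,1)$, there is a circle of Euclidean radius $\rho$ in $S^2$ through $\omega_0$ and $\omega_1$. It has the form $\{\omega\in S^2:\omega\cdot\theta=d\}$, with $|\theta|=1$ and $d^2=1-\rho^2$. Since $U$ is open, we can choose two further points $\omega_2,\omega_3\in U$ on it.

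The four covectors $(1,\omega_j)$, $0\le j\le3$, lie in the three-dimensional space orthogonal to $n=(d,\theta)$. Any three of them are independent, because no three points of a circle are collinear. Hence $(1,\omega_0)=\zeta_1+\zeta_2+\zeta_3$, where $\zeta_j$ is a nonzero multiple of $(1,\omega_j)$. The directions are distinct, so this triple is admissible.

Since the $\zeta_j$ and their sum are lightlike,
\[
\ip{\zeta_{12}}{\zeta_{13}}=\sum_{i<j}\ip{\zeta_i}{\zeta_j}=\tfrac12\ip{\zeta_{123}}{\zeta_{123}}=0,
\]
and likewise for the other two pairs. Also $\ip nn=-\rho^2\ne0$. Thus $\zeta_{12},\zeta_{13},\zeta_{23},n$ form an orthogonal basis. Expanding $e=(1,0)$ in this basis gives
\[
1=\ip ee=\sum_{i<j}\frac{\ip e{\zeta_{ij}}^2}{\ip{\zeta_{ij}}{\zeta_{ij}}}+\frac{\ip en^2}{\ip nn}=r_{12}+r_{13}+r_{23}-\frac{1-\rho^2}{\rho^2}.\qedhere
\]
\end{proof}

The next lemma splits one wave into two.

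\begin{lm}\label{lm_split}
Let $(\zeta_1,\dots,\zeta_N)$ be admissible. For all but finitely many $\mu\in(0,1)$, the tuple
\[
\vec\eta=(\zeta_1,\dots,\zeta_{N-1},\mu\zeta_N,(1-\mu)\zeta_N)
\]
satisfies $\ip{\eta_I}{\eta_I}\ne0$ whenever $2\le|I|\le N$ and $I\ne\{N,N+1\}$, and it is a limit of admissible $(N+1)$-tuples.
\end{lm}

\begin{proof}
If such an $I$ contains both or neither of $N$ and $N+1$, then $\eta_I=\zeta_J$ with $2\le|J|\le N-1$, and admissibility applies. Otherwise $\eta_I=\zeta_J+s\zeta_N$, with $\emptyset\ne J\subset[N-1]$ and $s\in\{\mu,1-\mu\}$. As $\zeta_N$ is lightlike, $\ip{\eta_I}{\eta_I}$ is an affine function of $s$. It is nonzero at $s=1$ if $|J|=1$, and at $s=0$ if $|J|\ge2$. So it has at most one zero, which proves the first assertion.

Now turn the direction of the last covector slightly, so that the last two are no longer parallel. The total sum can be restored by moving $\zeta_1$ and $\zeta_2$ slightly on the light cone. Indeed, the tangent hyperplanes $\zeta_1^\perp$ and $\zeta_2^\perp$ of the cone are distinct, so addition of two lightlike covectors is a submersion at $(\zeta_1,\zeta_2)$. The remaining conditions for admissibility are open and hold at $\vec\eta$.
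\end{proof}

Take the triple of Lemma~\ref{lm_circle}, and let admissible quadruples tend to the corresponding $\vec\eta$. Along this sequence $|r_{34}|\to\infty$, because $\eta_{34}=\zeta_3$ is lightlike. All other $r_I$ converge, and $r_{12}+r_{134}+r_{234}\to\rho^{-2}$. By \eqref{eq_rec}, the only $\sigma_I$ that can be unbounded are
\[
\sigma_{34}=2\beta_2r_{34},\qquad\sigma_{j34}=2\beta_2r_{j34}\,\sigma_{34}+O(1),\quad j=1,2.
\]
Collecting the partitions of $\{1,2,3,4\}$ in which they occur, we find
\begin{align*}
\cC_4&=6\beta_3\sigma_{34}+2\beta_2(\sigma_{12}\sigma_{34}+\sigma_{134}+\sigma_{234})+O(1)\\
&=2\beta_2r_{34}\big(6\beta_3+4\beta_2^2(r_{12}+r_{134}+r_{234})\big)+O(1).
\end{align*}
Therefore
\[
\cC_4/r_{34}\longrightarrow12\beta_2\beta_3+8\rho^{-2}\beta_2^3 .
\]
The quadruples do not depend on $F$. If \eqref{eq_data} holds, Proposition~\ref{pp_inter} thus shows that this limit is the same for $F^{(1)}$ and $F^{(2)}$. Using two values of $\rho$, we get $(\beta_2^{(1)})^3=(\beta_2^{(2)})^3$ at $q$. The coefficients are real, so
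\begin{equation}\label{eq_beta2}
\beta_2^{(1)}(q)=\beta_2^{(2)}(q).
\end{equation}

\section{The recovery of the higher order terms}\label{sec_higher}

By Lemmas~\ref{lm_circle} and~\ref{lm_split}, there is an admissible $N$-tuple $\vec\zeta$ for every $N\ge3$. In \eqref{eq_rec}, the coefficient $\beta_N$ occurs only with the $N!$ ordered partitions of $[N]$ into singletons. Hence
\[
\cC_N(\vec\zeta)=N!\,\beta_N(q)+R_{\vec\zeta}\big(\beta_2(q),\dots,\beta_{N-1}(q)\big),
\]
where the polynomial $R_{\vec\zeta}$ depends only on $\vec\zeta$. Starting from \eqref{eq_beta2}, Proposition~\ref{pp_inter} and induction on $N$ give $\beta_N^{(1)}(q)=\beta_N^{(2)}(q)$ for all $N\ge2$. Since $q\in\W$ was arbitrary, this proves Theorem~\ref{thm_main}, and with it Theorem~\ref{thm_static}. \qed

\end{document}
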